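\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Optimal experimental design for simultaneous confidence bands in Fourier and weighted polynomial regressions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tube-volume optimal designs for Fourier and weighted polynomial regressions with any number $n$ of bases.
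The minimum volume is $2\pi\sqrt{(n^2-1)/3}$, and it is attained precisely on the orbit of the M\"obius group that contains the D-optimal designs.
This proves a conjecture of Kuriki and Wynn, who settled the case $n=3$.
The proof represents a design by a finite Blaschke product and applies the hyperbolic isoperimetric inequality to the level sets of its hyperbolic derivative.
We then remove the tube approximation.
For each $n$, the same orbit minimizes the exact threshold of the simultaneous confidence band at all sufficiently small levels $\alpha$, but this fails at every fixed $\alpha$ when $n$ is large.
The exact average and maximum widths of the band are minimized by the uniform design for all $n$ and all $\alpha$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider an experiment in which responses $y_i$ are measured at points $x_i$ of a domain $\mathcal{X}$, according to the regression model
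\[
 y_i=b^\top f(x_i)+\varepsilon_i,\qquad \varepsilon_i\sim N\bigl(0,\sigma^2(x_i)\bigr)\ \ \mbox{independently}.
\]
The basis vector $f:\mathcal{X}\to\R^n$ and the variance function $\sigma^2$ are known, and $b\in\R^n$ is to be estimated.
A design is a probability measure $\rho$ on $\mathcal{X}$, and its information matrix is $M=\int ff^\top\sigma^{-2}\,\dd\rho$.
We omit the factor due to the sample size, so that the least squares estimator satisfies $\widehat b-b\sim N_n(0,M^{-1})$.

The hyperbolic-type simultaneous confidence band at level $\alpha$ is
\begin{equation}
\label{band}
 b^\top f(x)\in\widehat b^\top f(x)\pm c_\alpha(M)\sqrt{f(x)^\top M^{-1}f(x)}\quad\mbox{for all }x\in\mathcal{X}.
\end{equation}
Its threshold $c_\alpha(M)$ is the solution $c$ of $P_c(M)=\alpha$, where
\[
 P_c(M)=\Pr\Bigl(\sup_{x}|\xi^\top\psi_M(x)|>c\Bigr),\qquad
 \psi_M(x)=\frac{M^{-1/2}f(x)}{\Vert M^{-1/2}f(x)\Vert},
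\]
and $\xi\sim N_n(0,I_n)$.
When $\mathcal{X}$ is one-dimensional, the volume-of-tube method \citep{Hotelling39,Naiman86} gives
\begin{equation}
\label{tube}
 P_c(M)\sim\frac{V(M)}{2\pi}e^{-c^2/2}\qquad(c\to\infty),
\end{equation}
where $V(M)$ is the total length of the trajectories $\pm\psi_M$ on the unit sphere $\S^{n-1}$.

On the basis of (\ref{tube}), \cite{Kuriki-Wynn19} introduced $V(M)$ as a design criterion, the tube-volume (TV) criterion.
It is not convex in $M$.
For the Fourier regression and the equivalent weighted polynomial regression, they found that $V$ is invariant under the M\"obius group, and proved that for $n=3$ the minimizers form the orbit through the D-optimal (uniform) design.
They verified local optimality for $n\le6$, conjectured the global statement for every $n$, and suggested that an isoperimetric inequality might be relevant.
We are not aware of later progress on this conjecture.

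In this paper, we prove the conjecture.
Theorem \ref{thm:main} states that
\begin{equation}
\label{intro-main}
 V(M)\ge 2\pi\sqrt{\frac{n^2-1}{3}}
\end{equation}
for all $n\ge2$ and all designs, with equality exactly on that orbit.
Since $V(M)/2\pi$ is the expected number of real zeros of a random orthogonal polynomial of degree $n-1$, this also bears on a classical problem.
That expectation is asymptotic to $n/\sqrt3$ for the Legendre weight \citep{Das71} and for a wide class of other weights; see \cite{Lubinsky-etal16}, who also give asymptotic lower bounds under weak assumptions.
Inequality (\ref{intro-main}) is a sharp lower bound for every degree and every measure.

The TV-criterion is only a substitute for the band itself, and (\ref{tube}) is a statement about a fixed design.
We therefore also ask whether the uniform design is optimal without any approximation.
For the threshold $c_\alpha(M)$, the answer is affirmative when $\alpha$ is below a level depending on $n$ (Theorem \ref{thm:small}), and negative when $\alpha$ is fixed and $n$ is large (Theorem \ref{thm:fixed}).
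For the average or maximum width, it is affirmative for all $n$ and $\alpha$, even if the shape of the band is optimized together with the design (Theorem \ref{thm:width}).
In related work, \cite{Naiman84} studied the average width as a function of the shape for a given design, and \cite{Dette-Schorning16} chose designs for comparing two curves by minimizing norms of the variance function.

Two ingredients of the proof of (\ref{intro-main}) have precedents.
The expression of the speed of $\psi_M$ by a Schwarzian derivative is the circular form of a formula of \cite{Antezana-etal17}.
Combining the coarea formula with an isoperimetric inequality on level sets is a classical technique \citep{Talenti76,Bandle80}, which \cite{Kulikov22} used in the hyperbolic plane for analytic functions.
The new step is to recognize $V(M)$ as the boundary value of a monotone quantity attached to a Blaschke product.

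The paper is organized in the following way.
Section \ref{sec:blaschke} translates designs into Blaschke products.
Section \ref{sec:main} proves the conjecture.
Section \ref{sec:exact} treats the exact threshold and the exact width, and Section \ref{sec:summary} lists open problems.
The lemmas of Section \ref{sec:exact} are proved in the Appendix.

\section{Tube-volume criterion and Blaschke products}
\label{sec:blaschke}

\subsection{The regression models and the M\"obius orbit}
\label{subsec:models}

We first recall the setting of \citet[Section 3]{Kuriki-Wynn19}.
Let $n\ge2$, and let $\mathcal{T}_n$ be the space of real homogeneous polynomials of degree $n-1$ in $\cos(\theta/2)$ and $\sin(\theta/2)$.
The Fourier regression has domain $[0,2\pi)$ and variance $1$.
Its basis vector $f(\theta)$ lists $\sqrt2\cos k\theta$ and $\sqrt2\sin k\theta$ for the positive $k$ among $\frac{n-1}{2},\frac{n-3}{2},\ldots$, together with the constant $1$ when $n$ is odd.
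This is an orthonormal basis of $\mathcal{T}_n$ with respect to $\dd\theta/2\pi$, and $\Vert f(\theta)\Vert^2=n$.
The uniform design, either $\dd\theta/2\pi$ or $N\ge n$ equally spaced points with equal weights, has information matrix $I_n$ and is D-optimal.

The substitution $x=\tan(\theta/2)$ turns this model into the polynomial regression on $\R$ with basis $f_P(x)=(1,x,\ldots,x^{n-1})^\top$ and variance $(1+x^2)^{n-1}$.
The variance $Q(x)^{n-1}$, with $Q$ any positive quadratic function, reduces to this case by an affine change of $x$.
These changes preserve $V$ and $P_c$, so we work with the Fourier regression.

Let $\mathcal{M}$ be the cone of positive definite matrices $\int ff^\top\dd\rho$, where $\rho$ is any finite measure on the circle.
For $M\in\mathcal{M}$, write
\[
 r_M(\theta,\theta')=\psi_M(\theta)^\top\psi_M(\theta'),\qquad
 q(\theta)=\Vert\psi_M'(\theta)\Vert^2,\qquad
 V(M)=2\int_0^{2\pi}\sqrt{q(\theta)}\,\dd\theta.
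\]
The vectors $f(\theta)$ and $f'(\theta)$ are linearly independent, and so are $f(\theta)$ and $f(\theta')$ when $\theta\not\equiv\theta'\pmod{2\pi}$.
Hence $q>0$, and $|r_M(\theta,\theta')|<1$ for such pairs.
Both $V(M)$ and $P_c(M)$ depend only on $r_M$.
By Crofton's formula \citep{Edelman-Kostlan95}, $V(M)/2\pi$ is the expected number of zeros of $\xi^\top\psi_M$ in $[0,2\pi)$.
In particular,
\begin{equation}
\label{upper}
 V(M)\le2\pi(n-1).
\end{equation}

Let $m$ be an automorphism of the unit disc $\D$, and write $m(e^{i\theta})=e^{i\mu(\theta)}$.
Then $\mu'(\theta)=(1-|a|^2)/|1-\bar ae^{i\theta}|^2$ with $a=m^{-1}(0)$, and
\[
 f(\mu(\theta))=\mu'(\theta)^{(n-1)/2}R_mf(\theta)
\]
for a real non-singular matrix $R_m$.
The M\"obius group acts on $\mathcal{M}$ by $M\mapsto M^m=R_m^{-1}M(R_m^{-1})^\top$.
This replaces a mass $p$ at $\mu(\theta)$ by the mass $\mu'(\theta)^{n-1}p$ at $\theta$.
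Since
\[
 r_{M^m}(\theta,\theta')=r_M(\mu(\theta),\mu(\theta')),
\]
the action preserves $V$ and $P_c$.
The orbit of $I_n$, with scalar multiples included, is
\begin{equation}
\label{orbit}
 \mathcal{O}=\biggl\{\kappa\int_0^{2\pi}\frac{f(\theta)f(\theta)^\top}{|1-\bar ae^{i\theta}|^{2n}}\,\dd\theta \ \Big|\ a\in\D,\ \kappa>0\biggr\}.
\end{equation}
Adding the reflection $\theta\mapsto-\theta$ to the group does not enlarge it.
In the polynomial regression, $\mathcal{O}$ corresponds to the Hankel matrices
\begin{equation}
\label{orbit-poly}
 \kappa\int_{-\infty}^\infty\frac{f_P(x)f_P(x)^\top}{\{(x-x_0)^2+h^2\}^{n}}\,\dd x,\qquad x_0\in\R,\ \ h>0,\ \ \kappa>0.
\end{equation}

\subsection{Representation of a design by a Blaschke product}

Let $\mathcal{B}_n$ be the set of Blaschke products of degree $n$,
\[
 B(z)=e^{i\tau}\prod_{j=1}^n\frac{z-a_j}{1-\bar a_jz},\qquad a_j\in\D.
\]
Each $B\in\mathcal{B}_n$ has $n-1$ critical points in $\D$, counted with multiplicity.
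On the circle, $B(e^{i\theta})=e^{2i\varphi(\theta)}$, where $\varphi$ is real-analytic, $\varphi'>0$, and $\varphi(\theta+2\pi)=\varphi(\theta)+n\pi$.
Define
\begin{equation}
\label{rB}
 r_B(\theta,\theta')=\frac{\sin(\varphi(\theta)-\varphi(\theta'))}{2\sqrt{\varphi'(\theta)\varphi'(\theta')}\,\sin\frac{\theta-\theta'}{2}}.
\end{equation}
With $z=e^{i\theta}$ and $z'=e^{i\theta'}$, we have $r_B^2=|B(z)-B(z')|^2/\{|z-z'|^2|B'(z)B'(z')|\}$.
As $r_B$ is analytic and equals $1$ on the diagonal, it follows that
\begin{equation}
\label{covariance}
 r_{\widetilde m\circ B\circ m}(\theta,\theta')=r_B(\mu(\theta),\mu(\theta'))
\end{equation}
for all automorphisms $m,\widetilde m$ of $\D$.
We call $\widetilde m\circ B\circ m$ \emph{equivalent} to $B$.

\begin{lem}
\label{lem:blaschke}
For each $M\in\mathcal{M}$ there is $B\in\mathcal{B}_n$ such that $r_M=r_B$, and conversely.
If this $B$ is equivalent to $z^n$, then $M\in\mathcal{O}$.
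\end{lem}

\begin{proof}
Let $M=\int ff^\top\dd\rho$.
Let $\Phi$ be the monic orthogonal polynomial of degree $n-1$ for $\rho$ on the unit circle, and $\Phi^*(z)=z^{n-1}\overline{\Phi(1/\bar z)}$.
The zeros of $\Phi$ lie in $\D$.
By the Christoffel--Darboux formula, the reproducing kernel of the polynomials of degree less than $n$ in $L^2(\rho)$ is a positive multiple of
\[
 \frac{\Phi^*(z)\overline{\Phi^*(z')}-z\Phi(z)\overline{z'\Phi(z')}}{1-z\overline{z'}}
\]
\citep[Theorems 1.7.1 and 2.2.7]{Simon05}.
The complexification of $\mathcal{T}_n$ consists of these polynomials multiplied by $e^{-i(n-1)\theta/2}$, and its reproducing kernel is $f(\theta)^\top M^{-1}f(\theta')$.
Put $B=z\Phi/\Phi^*\in\mathcal{B}_n$.
On the circle, $\Phi^*=\pm|\Phi|e^{i(n\theta/2-\varphi)}$, and therefore
\[
 f(\theta)^\top M^{-1}f(\theta')=\mbox{const}\times|\Phi(z)\Phi(z')|\,\frac{\sin(\varphi(\theta)-\varphi(\theta'))}{\sin\frac{\theta-\theta'}{2}}.
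\]
Normalizing gives $r_M=r_B$.

Conversely, by (\ref{covariance}) we may assume that $B=z\Phi/\Phi^*$, where $\Phi$ is monic with zeros in $\D$.
This $\Phi$ is the orthogonal polynomial for $\dd\rho=|\Phi|^{-2}\dd\theta$, because $\int\Phi\,\bar z^j|\Phi|^{-2}\dd\theta=\int(z^{n-1-j}/\Phi^*)\,\dd\theta=0$ for $0\le j<n-1$.

Finally, $I_n$ corresponds to $z^n$.
If $B$ is equivalent to $z^n$, then $r_M=r_{M'}$ for some $M'\in\mathcal{O}$ by (\ref{covariance}).
The reproducing kernels of $M$ and $M'$ then differ by a factor $h(\theta)h(\theta')$ with $h$ positive and analytic.
Thus multiplication by $h$ maps $\mathcal{T}_n$ to itself.
This map has a complex eigenvector, so $h$ is constant and $M$ is a multiple of $M'$.
\end{proof}

We may now write $V(B)$ and $P_c(B)$; both are constant on equivalence classes.
Since $r_M(\theta+h,\theta-h)=1-\frac12\Vert\psi_M(\theta+h)-\psi_M(\theta-h)\Vert^2$ is even in $h$,
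\begin{equation}
\label{diagonal}
 r_B(\theta+h,\theta-h)=1-2q(\theta)h^2+O(h^4).
\end{equation}
Expanding (\ref{rB}) in $h$ yields
\begin{equation}
\label{speed}
 12q=4\varphi'^2-1+2\biggl\{\frac{\varphi'''}{\varphi'}-\frac32\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2\biggr\}
\end{equation}
\citep[cf.][]{Antezana-etal17}.
For the uniform design, $\varphi=n\theta/2$, and hence
\[
 V(I_n)=V_n,\qquad V_n:=2\pi\sqrt{\frac{n^2-1}{3}}.
\]

\section{Tube-volume optimal design for general $n$}
\label{sec:main}

\subsection{Level sets of the hyperbolic derivative}

In this section, lengths, areas, gradients and the Laplacian $\Delta$ refer to the hyperbolic metric $2|\dd z|/(1-|z|^2)$ on $\D$, which has curvature $-1$.
For $B\in\mathcal{B}_n$, let
\[
 D(z)=\frac{(1-|z|^2)|B'(z)|}{1-|B(z)|^2},\qquad u=-\log D.
\]
By the Schwarz--Pick lemma, $0<u\le\infty$.
Near a critical point $a$ of multiplicity $k$, the function $u+k\log|z-a|$ is smooth.
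Elsewhere, the pull-back metric $2|B'||\dd z|/(1-|B|^2)$ has curvature $-1$, which means that
\begin{equation}
\label{vortex}
 \Delta u=1-e^{-2u}.
\end{equation}
This is the vortex equation on the hyperbolic plane \citep{Witten77}.

For $s>0$, let $\Omega_s=\{u>s\}$.
Denote its area by $A(s)$ and the length of its boundary by $L(s)$, and put
\[
 F(s)=2\pi(n-1)-\int_{\Omega_s}(1-e^{-2u}).
\]
The tube volume appears in the behavior of $A$ and $F$ at $s=0$.

\begin{lem}
\label{lem:level}
(i) Each $\Omega_s$ is relatively compact in $\D$, the functions $A$ and $F$ are continuous, and all but finitely many $s>0$ are regular values of $u$.
On the regular values, $A$ and $F$ are $C^1$, and
\begin{equation}
\label{flux}
 F(s)=\int_{\partial\Omega_s}|\nabla u|,\qquad F'=-(1-e^{-2s})A',\qquad L^2\le-A'F.
\end{equation}
(ii) As $s\to\infty$, $A(s)\to0$ and $F(s)\to2\pi(n-1)$.
As $s\to0$,
\[
 A(s)\sim\frac{V(B)}{\sqrt{2s}},\qquad F(s)\sim V(B)\sqrt{2s}.
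\]
\end{lem}

\begin{proof}
Use the coordinates $z=e^{i\zeta}$, $\zeta=\theta+iy$, $y>0$, in which the metric is $|\dd\zeta|/\sinh y$.
The function $\varphi$ extends holomorphically to a strip around the real axis, with $\varphi(\bar\zeta)=\overline{\varphi(\zeta)}$.
For small $y$, (\ref{rB}) gives
\[
 \frac1{D}=\frac{\sinh(2\,\mathrm{Im}\,\varphi(\zeta))}{2|\varphi'(\zeta)|\sinh y}=r_B(\theta+iy,\theta-iy).
\]
Hence $u$ is real-analytic across $y=0$, and (\ref{diagonal}) with $h=iy$ shows that
\begin{equation}
\label{boundary}
 u=2q(\theta)y^2+O(y^4).
\end{equation}
In particular, $u\to0$ at the unit circle, so $\Omega_s$ is relatively compact.

(i) The function $D^2$ is a non-constant rational function of $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$.
It therefore has finitely many critical values, and its level sets have area zero.
This gives the continuity of $A$ and $F$.
For the first formula in (\ref{flux}), apply Green's formula and (\ref{vortex}) on $\Omega_s$ with small discs around the critical points removed; these discs contribute $2\pi(n-1)$ in the limit.
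The coarea formula gives the second formula, as well as $-A'=\int_{\partial\Omega_s}|\nabla u|^{-1}$.
The third assertion is then the Cauchy--Schwarz inequality.

(ii) As $s\to\infty$, the set $\Omega_s$ shrinks to the critical set of $B$, which gives the first two limits.
For small $s$, since $q>0$, (\ref{boundary}) shows that $\Omega_s$ is the region $y>y_s(\theta)$, where $y_s(\theta)\sim\sqrt{s/(2q(\theta))}$ uniformly in $\theta$.
Thus
\[
 A(s)=\int_0^{2\pi}(\coth y_s-1)\,\dd\theta\sim\sqrt{\frac2s}\int_0^{2\pi}\sqrt q\,\dd\theta=\frac{V(B)}{\sqrt{2s}}.
\]
The integral $\int_{\partial\Omega_s}|\nabla u|$ is conformally invariant, so it can be computed in the flat coordinates $(\theta,y)$:
\[
 F(s)=\int_0^{2\pi}\frac{u_\theta^2+u_y^2}{u_y}\bigg|_{y=y_s(\theta)}\dd\theta\sim\int_0^{2\pi}4q\,y_s\,\dd\theta\sim V(B)\sqrt{2s}.\qedhere
\]
\end{proof}

\subsection{Minimization by the isoperimetric inequality}

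The isoperimetric inequality in the hyperbolic plane states that $L^2\ge4\pi A+A^2$ for every relatively compact open set with smooth boundary, where $A$ is its area and $L$ its perimeter \citep[see][]{Osserman78}.
Thus, at regular values $s$,
\[
 \delta(s)=L(s)^2-4\pi A(s)-A(s)^2\ge0.
\]
Suppose that $\Omega_s$ splits into two disjoint open sets of areas $A_1$ and $A_2$.
Applying the inequality to each of them gives
\begin{equation}
\label{split}
 \delta(s)\ge2\sqrt{(4\pi A_1+A_1^2)(4\pi A_2+A_2^2)}-2A_1A_2\ge8\pi\sqrt{A_1A_2}.
\end{equation}

\begin{prop}
\label{prop:deficit}
For every $B\in\mathcal{B}_n$,
\[
 V(B)^2\ge V_n^2+\frac23\int_0^\infty e^{-2s}\delta(s)\,\dd s.
\]
\end{prop}

\begin{proof}
Consider the continuous function
\[
 G(s)=(1-e^{-2s})(4\pi A+A^2)+(4\pi+2A)F+F^2.
\]
At regular values, substitute $F'=-(1-e^{-2s})A'$ into its derivative.
The two terms containing $4\pi+2A$ cancel, and we are left with
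\begin{align*}
 G'(s)&=2e^{-2s}(4\pi A+A^2)+2A'F-2(1-e^{-2s})A'F\\
 &=2e^{-2s}(4\pi A+A^2+A'F)\le-2e^{-2s}\delta(s),
\end{align*}
by (\ref{flux}).
Lemma \ref{lem:level} (ii) gives
\[
 G(0+)=V(B)^2+2V(B)^2,\qquad G(\infty)=8\pi^2(n-1)+4\pi^2(n-1)^2=3V_n^2.
\]
Integration over $(0,\infty)$ completes the proof.
\end{proof}

We can now prove the conjecture.

\begin{thm}
\label{thm:main}
For all $n\ge2$ and all $M\in\mathcal{M}$,
\[
 V(M)\ge2\pi\sqrt{\frac{n^2-1}{3}}.
\]
Equality holds if and only if $M$ belongs to the orbit $\mathcal{O}$ in (\ref{orbit}), that is, if and only if the information matrix of the corresponding polynomial design has the form (\ref{orbit-poly}).
\end{thm}

\begin{proof}
Take $B$ from Lemma \ref{lem:blaschke}.
The inequality follows from Proposition \ref{prop:deficit}, and it is an equality on $\mathcal{O}$ by invariance.
If $B$ has two distinct critical points in $\D$, then $\Omega_s$ is disconnected for all large $s$, and the inequality is strict by (\ref{split}).
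Otherwise, $B$ has one critical point, of multiplicity $n-1$.
Moving this point and its image to the origin, we see that $B$ is equivalent to $z^n$.
Hence $M\in\mathcal{O}$.
\end{proof}

For $n=3$, the minimum is the value $4\pi\sqrt{2/3}$ of \cite{Kuriki-Wynn19}.
Their description of the three-point optimal designs extends as follows.

\begin{cor}
The $n$-point TV-optimal designs in the Fourier regression are exactly those with support points $\theta_j$ and weights $p_j$ of the form
\[
 e^{i\theta_j}=\frac{\omega_j+a}{1+\bar a\omega_j},\qquad p_j\propto|1+\bar a\omega_j|^{2n-2},\qquad\omega_j=e^{i(\tau+2\pi j/n)},\quad j=1,\ldots,n,
\]
where $a\in\D$ and $\tau\in\R$.
The D-optimal designs are the case $a=0$.
\end{cor}

\begin{proof}
An $n$-point design has information matrix $I_n$ if and only if the vectors $\sqrt{p_j}f(\theta_j)$ are orthonormal.
Since $f(\theta)^\top f(\theta')=\sin\frac{n(\theta-\theta')}{2}/\sin\frac{\theta-\theta'}{2}$, this means that the points are equally spaced and $p_j=1/n$.
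Now apply the M\"obius action of Section \ref{subsec:models}, noting that $\mu'(\theta_j)\propto|1+\bar a\omega_j|^2$.
\end{proof}

\begin{cor}
Let $\nu$ be a measure on $\R$ with finite moments up to order $2d$ and at least $d+1$ support points, where $d\ge1$.
Let $\pi_0,\ldots,\pi_d$ be its orthonormal polynomials, and let $\xi_0,\ldots,\xi_d$ be independent standard normal variables.
Then the expected number of real zeros of $\sum_{k=0}^d\xi_k\pi_k$ is at least $\sqrt{d(d+2)/3}$.
Equality holds if and only if the moments of $\nu$ up to order $2d$ are those of $\kappa\{(x-x_0)^2+h^2\}^{-d-1}\dd x$ for some $x_0\in\R$ and $h,\kappa>0$.
\end{cor}

\begin{proof}
Put $n=d+1$ and $M=\int f_Pf_P^\top\dd\nu$.
The random polynomial has covariance $f_P(x)^\top M^{-1}f_P(x')$, so the expectation is $1/2\pi$ times the tube volume of $M$.
\end{proof}

\section{Optimal design for the exact confidence band}
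\label{sec:exact}

When $n=2$, we have $\mathcal{M}=\mathcal{O}$ by (\ref{upper}) and Theorem \ref{thm:main}, so the threshold does not depend on the design.
In the first two subsections we assume that $n\ge3$.

\subsection{Exact threshold at small levels}

Theorem \ref{thm:main} and (\ref{tube}) compare $I_n$ with any one competitor when $\alpha$ is small enough.
To compare it with all competitors at once, we must control the designs that degenerate and those that approach $\mathcal{O}$.
This is done by the next three lemmas, whose proofs are in Appendices \ref{app:uniform}--\ref{app:local}.

For small $\beta=(\beta_1,\ldots,\beta_{n-1})\in\mathbb{C}^{n-1}$, let
\[
 \Phi_\beta(z)=z^{n-1}+\beta_1z^{n-2}+\cdots+\beta_{n-1},\qquad B_\beta=z\Phi_\beta/\Phi_\beta^*.
\]

\begin{lem}
\label{lem:uniform}
For any $M_k\in\mathcal{M}$ and $c_k\to\infty$,
\[
 \liminf_{k\to\infty}\bigl\{2\pi e^{c_k^2/2}P_{c_k}(M_k)-V(M_k)\bigr\}\ge0.
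\]
\end{lem}

\begin{lem}
\label{lem:compact}
If $B_k\in\mathcal{B}_n$ and $V(B_k)\to V_n$, then, along a subsequence, $B_k$ is equivalent to $B_{\beta^{(k)}}$ with $\beta^{(k)}\to0$ and $\beta^{(k)}_1=0$.
\end{lem}

\begin{lem}
\label{lem:local}
There are $\epsilon>0$ and $c_0$ such that $P_c(B_\beta)>P_c(I_n)$ whenever $c\ge c_0$, $0<\Vert\beta\Vert<\epsilon$ and $\beta_1=0$.
Moreover, $2\pi e^{c^2/2}P_c(I_n)\to V_n$ as $c\to\infty$.
\end{lem}

\begin{thm}
\label{thm:small}
For each $n\ge3$ there is $\alpha_n>0$ such that
\[
 c_\alpha(M)\ge c_\alpha(I_n)\qquad\mbox{for all }M\in\mathcal{M}\mbox{ and }0<\alpha<\alpha_n,
\]
with equality if and only if $M\in\mathcal{O}$.
\end{thm}

\begin{proof}
The function $P_c(M)$ is continuous and strictly decreasing in $c$, and is constant on $\mathcal{O}$.
It thus suffices to show that, for all large $c$, $P_c(M)>P_c(I_n)$ for every $M\notin\mathcal{O}$.
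If not, there are $c_k\to\infty$ and $M_k\notin\mathcal{O}$ with $P_{c_k}(M_k)\le P_{c_k}(I_n)$.
Lemmas \ref{lem:uniform} and \ref{lem:local} give $\limsup V(M_k)\le V_n$, so $V(M_k)\to V_n$ by Theorem \ref{thm:main}.
Apply Lemma \ref{lem:compact} to the Blaschke products of the $M_k$.
We have $\beta^{(k)}\ne0$ because $M_k\notin\mathcal{O}$.
This contradicts Lemma \ref{lem:local}.
\end{proof}

\subsection{Exact threshold at a fixed level}

The level $\alpha_n$ in Theorem \ref{thm:small} necessarily tends to zero as $n\to\infty$.

\begin{thm}
\label{thm:fixed}
Fix $\alpha\in(0,1)$, and let $t_n=2\log n-\log\log n$.
As $n\to\infty$,
\[
 \inf_{M\in\mathcal{M}}c_\alpha(M)^2=t_n+O(1),\qquad c_\alpha(I_n)^2-t_n\to\infty.
\]
In particular, the uniform design does not minimize $c_\alpha$ when $n$ is large.
\end{thm}

\begin{proof}
Let $\xi_0,\xi_1,\ldots$ be independent standard normal variables.
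For fixed $\lambda\in\R$ and $c^2=t_n+\lambda$,
\begin{equation}
\label{mills}
 n\Pr(\xi_0>c)\to\frac{e^{-\lambda/2}}{2\sqrt\pi}.
\end{equation}
Hence $\max_{1\le j\le n}\xi_j^2-t_n$ is bounded in probability.
By (\ref{rB}), for any $M$ the vectors $\psi_M(\theta)$ at the $n$ points where $\varphi(\theta)\in\pi\mathbb{Z}$ are orthonormal.
Therefore $\inf_Mc_\alpha(M)^2\ge t_n-O(1)$.

For the upper bound, let $\theta_j=2\pi j/n$, $0\le j<n$.
Let $M_\epsilon$ be the information matrix of the measure with mass $\epsilon^2$ at $\theta_0$ and mass $1$ at each of the other points.
Let $l_j\in\mathcal{T}_n$ be the Lagrange basis for these points.
Up to an orthogonal transformation, $\psi_{M_\epsilon}$ is the normalization of
\[
 (l_0/\epsilon,\ l_1,\ldots,l_{n-1})^\top.
\]
The only zeros of $l_0$ in $[0,2\pi]$ are $\theta_1,\ldots,\theta_{n-1}$, and at $\theta_j$ only $l_j$ is non-zero.
Thus, as $\epsilon\to0$, every limit point of the trajectories lies in one of the coordinate planes spanned by $e_0$ and $e_j$, $1\le j<n$.
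It follows that, for each $\xi$,
\[
 \limsup_{\epsilon\to0}\max_\theta|\xi^\top\psi_{M_\epsilon}(\theta)|^2\le\xi_0^2+\max_{1\le j<n}\xi_j^2.
\]
The quantiles of the right-hand side are $t_n+O(1)$, which proves the first assertion.

For the second, we use the comparison argument of \cite{Berman64}.
Fix $\lambda$ and an integer $m\ge1$, and let $c^2=t_n+\lambda$.
Let $Z$ be the number of $j\in\{1,\ldots,mn\}$ for which $\xi^\top\psi_{I_n}(2\pi j/(mn))>c$.
Two of these variables at cyclic distance $d$, $1\le d\le mn/2$, have correlation of absolute value
\[
 r_d=\frac{|\sin(\pi d/m)|}{n\sin(\pi d/(mn))}\le\frac{m}{2d}.
\]
Consequently $\sum_dr_d=O(\log n)$, and $\max_dr_d\le r_*<1$ for large $n$, where $r_*$ depends only on $m$.
The derivative of a bivariate normal orthant probability with respect to the correlation is the density at the corner.
Hence the covariance of the two indicators is at most $r_d(1-r_*^2)^{-1/2}e^{-c^2/(1+r_*)}$, and
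\[
 \Var Z\le\E Z+O\bigl(n\log n\cdot e^{-c^2/(1+r_*)}\bigr)=\E Z+o(1).
\]
By Chebyshev's inequality and (\ref{mills}), $\limsup_n\Pr(Z=0)\le2\sqrt\pi e^{\lambda/2}/m$.
Since $m$ is arbitrary, $P_c(I_n)\to1$.
Since $\lambda$ is arbitrary, $c_\alpha(I_n)^2-t_n\to\infty$.
\end{proof}

\begin{rem}
The curve $\psi_{M_\epsilon}$ passes through $e_j$ at $\theta_j$, and tends to $\pm e_0$ at every point other than $\theta_1,\ldots,\theta_{n-1}$.
Hence $V(M_\epsilon)\to2\pi(n-1)$, and (\ref{upper}) is sharp.
The designs that beat the uniform design in Theorem \ref{thm:fixed} are thus nearly the worst ones under the TV-criterion.
\end{rem}

\subsection{Exact width at all levels}

The designs $M_\epsilon$ obtain their small threshold at the price of a large variance.
We now show that no such exchange can make the band narrower.

For a positive definite matrix $M$ and a positive continuous function $w$ on the circle, let
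\[
 \Pi(M,w)=\Pr\bigl(|X^\top f(\theta)|\le w(\theta)\mbox{ for all }\theta\bigr),\qquad X\sim N_n(0,M^{-1}).
\]
This is the coverage probability of the band $\widehat b^\top f\pm w$.

\begin{lem}
\label{lem:concave}
The function $\log\Pi(M,w)$ is jointly concave in $(M,w)$.
The midpoint inequality for $(M_0,w_0)$ and $(M_1,w_1)$ is strict if $M_0\ne M_1$.
\end{lem}

This lemma is a variant of the (B)-theorem of \cite{CFM04}, and we do not regard it as a new inequality.
See \cite{CE25} for functional extensions of that theorem, and \cite{MNT26} for a Gaussian Brunn--Minkowski inequality in which the covariance matrices are combined by their geometric mean.
For completeness, Appendix \ref{app:concave} proves the form that we need by the method of \cite{CFM04}.

\begin{thm}
\label{thm:width}
Let $n\ge2$ and $0<\alpha<1$.
Let $M\in\mathcal{M}$ be the information matrix of a probability measure, and suppose that $\Pi(M,w)\ge1-\alpha$.
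Then
\[
 \frac1{2\pi}\int_0^{2\pi}w(\theta)\,\dd\theta\ge\sqrt n\,c_\alpha(I_n),
\]
and the inequality is strict unless $M=I_n$.
In particular, for every $1\le p\le\infty$, the $L_p$-norm of the width of the band (\ref{band}) is minimized if and only if $M=I_n$.
\end{thm}

\begin{proof}
Write $f(\theta+\tau)=R_\tau f(\theta)$ with $R_\tau$ orthogonal.
Put $M_\tau=R_\tau MR_\tau^\top$ and $w_\tau(\theta)=w(\theta-\tau)$, so that $\Pi(M_\tau,w_\tau)=\Pi(M,w)$.
The average of $M_\tau$ over $\tau\in[0,2\pi]$ is $I_n$, and that of $w_\tau$ is the mean $\bar w$ of $w$.
Since $\Pi$ is continuous (with the supremum norm for $w$), Lemma \ref{lem:concave} and Jensen's inequality give
\[
 1-P_{\bar w/\sqrt n}(I_n)=\Pi(I_n,\bar w)\ge\Pi(M,w)\ge1-\alpha.
\]
Thus $\bar w\ge\sqrt n\,c_\alpha(I_n)$.
If $M\ne I_n$, then $M_\tau\ne M$ for some $\tau$.
The midpoint of $(M,w)$ and $(M_\tau,w_\tau)$ has the same averages and a strictly larger coverage probability, so the inequality is strict.
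The last assertion follows because, for $M=I_n$, the band (\ref{band}) has the constant half-width $\sqrt n\,c_\alpha(I_n)$.
\end{proof}

In the weighted polynomial regression, Theorem \ref{thm:width} concerns the width in units of $\sigma(x)$, averaged over the Cauchy distribution with density proportional to $1/Q(x)$.

\section{Summary and open problems}
\label{sec:summary}

For Fourier and weighted polynomial regressions with any number of bases, the TV-optimal designs form the M\"obius orbit of the D-optimal designs.
The same orbit minimizes the exact threshold at small levels, and a restriction on the level cannot be avoided.
The uniform design gives the narrowest exact band at every level.

\subsubsection*{The range of levels}

Theorem \ref{thm:small} is proved by compactness and gives no value for $\alpha_n$.
Theorem \ref{thm:fixed} shows that $\alpha_n\to0$, but we have not determined the rate.

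\subsubsection*{Several explanatory variables}

The proofs of Lemma \ref{lem:concave} and Theorem \ref{thm:width} apply without change to the regression on homogeneous polynomials of degree $d$ on $\S^p$, with the average taken over $\mathrm{O}(p+1)$.
This model is the $p$-variate polynomial regression with variance $(1+\Vert x\Vert^2)^d$, and the rotation-invariant design again gives the narrowest band.
Our proof of Theorem \ref{thm:main}, in contrast, is confined to one variable.
We do not know whether the invariant design is TV-optimal when $p\ge2$.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma \ref{lem:uniform}}
\label{app:uniform}

\begin{proof}
We may pass to subsequences.
By (\ref{upper}) and Theorem \ref{thm:main}, assume that $V(M_k)\to2\ell\in(0,\infty)$.
Let $\gamma_k:[0,1]\to\S^{n-1}$ be the constant-speed parameterization of $\psi_{M_k}$ on $[0,2\pi]$.
The square of each coordinate of the unit tangent vector is a rational function of $\cot(\theta/2)$ whose degree is bounded in terms of $n$.
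Hence the total variations of the $\gamma_k'$ are bounded.
By Helly's theorem, we may assume that $\gamma_k'\to T$ pointwise and $\gamma_k\to\gamma$ uniformly.
Here $T$ has bounded variation, $\Vert T\Vert=\ell$, $T\perp\gamma$, and $\gamma$ is a primitive of $T$.
Call $\sigma\in(0,1)$ \emph{good} if $T$ is continuous at $\sigma$.
All but countably many points are good.

\emph{Step 1. If $\sigma_0<\tau_0$ are good and $\gamma(\sigma_0)=\pm\gamma(\tau_0)$, then $T(\sigma_0)\perp T(\tau_0)$.}

Taking the mixed derivative of $\log|r_B|$ in (\ref{rB}), we obtain
\[
 r_B\,\partial_\theta\partial_{\theta'}r_B-\partial_\theta r_B\,\partial_{\theta'}r_B=\frac{1-r_B^2}{4\sin^2\frac{\theta-\theta'}{2}}.
\]
Put $r_k(\sigma,\tau)=\gamma_k(\sigma)^\top\gamma_k(\tau)$ and $J_k=r_k\partial_\sigma\partial_\tau r_k-\partial_\sigma r_k\partial_\tau r_k$.
Under the change of parameters, the identity becomes
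\begin{equation}
\label{liouville}
 \frac{J_k}{1-r_k^2}\,\dd\sigma\,\dd\tau=\dd\Lambda,\qquad\dd\Lambda:=\frac{\dd\theta\,\dd\theta'}{4\sin^2\frac{\theta-\theta'}{2}}.
\end{equation}
Let $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi$, and $d_{jl}=|e^{i\theta_j}-e^{i\theta_l}|$.
By direct integration, the rectangles $[\theta_1,\theta_2]\times[\theta_3,\theta_4]$ and $[\theta_2,\theta_3]\times[\theta_4,\theta_1+2\pi]$ have $\Lambda$-measures
\[
 \log\frac{d_{13}d_{24}}{d_{14}d_{23}}\qquad\mbox{and}\qquad\log\frac{d_{13}d_{24}}{d_{12}d_{34}}.
\]
By Ptolemy's identity $d_{13}d_{24}=d_{14}d_{23}+d_{12}d_{34}$, one of these is at most $\log2$.
Therefore, for small $\epsilon>0$ and every $k$, the measure (\ref{liouville}) gives mass at most $\log2$ to one of the two squares
\[
 [\sigma_0-\epsilon,\sigma_0]\times[\tau_0-\epsilon,\tau_0],\qquad[\sigma_0,\sigma_0+\epsilon]\times[\tau_0,\tau_0+\epsilon].
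\]

On the other hand, $r_k$ and $J_k\ge0$ converge pointwise to functions $r$ and $J$.
The function $J$ is continuous at $(\sigma_0,\tau_0)$, where it equals $\pm T(\sigma_0)^\top T(\tau_0)$.
If this value were non-zero, $J$ would be bounded below by a positive constant on both squares for small $\epsilon$.
Since $1-r^2\le\ell^2(|\sigma-\sigma_0|+|\tau-\tau_0|)^2$, Fatou's lemma would force the masses of both squares to tend to infinity.
This contradiction proves Step 1.

\emph{Step 2. Choice of disjoint arcs.}

Call $\sigma$ \emph{simple} if $\gamma(\sigma)\ne\pm\gamma(\tau)$ for all $\tau\ne\sigma$ in $[0,1]$.
By Step 1, pairs of distinct good points with $\gamma(\sigma)=\pm\gamma(\tau)$ are isolated, and so there are countably many.
For each of the countably many remaining $\tau$, the good points $\sigma$ with $\gamma(\sigma)=\pm\gamma(\tau)$ are isolated as well.
Hence almost every $\sigma$ is good and simple.
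Near a good point, $T$ is almost constant, so $\gamma$ is injective up to sign there.
By compactness, a good simple point therefore has a neighborhood consisting of simple points.
Thus the simple points contain an open set of full measure.

Given $\epsilon>0$, we can now choose disjoint closed intervals $U_1,\ldots,U_m$ of simple points such that the angles $d_i$ between the images of their endpoints satisfy $\sum_id_i>\ell-\epsilon$.
The $2m$ sets $\pm\gamma(U_i)$ are disjoint.
Hence, for some $\phi\in(0,\pi/2)$ and all large $k$, the arcs $\pm\gamma_k(U_i)$ are at mutual angular distances at least $2\phi$.

\emph{Step 3. The probability.}

If an arc $\Gamma\subset\S^{n-1}$ has endpoints at angle $d$, then
\begin{equation}
\label{slepian}
 \Pr\Bigl(\max_{v\in\Gamma}\xi^\top v>c\Bigr)\ge\frac{d}{2\pi}e^{-c^2/2}.
\end{equation}
Indeed, let $v_0$ be an endpoint, and map $v\in\Gamma$ to the point of $\S^1$ whose argument is the angle between $v$ and $v_0$.
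This map does not decrease inner products, and its image contains an arc of length $d$.
By Slepian's inequality \citep{Slepian62}, it does not increase the probability.
A standard normal vector in $\R^2$ points into that arc and has norm above $c$ with probability $(d/2\pi)e^{-c^2/2}$, which proves (\ref{slepian}).

If the event in (\ref{slepian}) occurs for two of the arcs $\pm\gamma_k(U_i)$, then $\Vert\xi\Vert>c/\cos\phi$.
This has probability $o(e^{-c^2/2})$.
Bonferroni's inequality now gives
\[
 \liminf_{k\to\infty}2\pi e^{c_k^2/2}P_{c_k}(M_k)\ge2\sum_id_i>2\ell-2\epsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:compact}}
\label{app:compact}

\begin{proof}
By Proposition \ref{prop:deficit}, there are regular values $s_k\in[1,2]$ with $\delta_k(s_k)\to0$.
Since $F\ge0$, we have $A_k(s_k)\le2\pi(n-1)/(1-e^{-2})$.
Hence $L_k(s_k)$ is bounded.

For any $B\in\mathcal{B}_n$, each critical point is the center of a hyperbolic disc of universal radius contained in $\Omega_2$.
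To see this, move the point and its image to $0$.
Then $|B(z)|\le|z|$, and Cauchy's estimate gives $D(z)\le|B'(z)|\le C|z|$ for $|z|\le1/2$.
By (\ref{split}), for large $k$ all critical points of $B_k$ therefore lie in one component of $\Omega_{s_k}$.
This component is enclosed by a curve of length at most $L_k(s_k)$, so its hyperbolic diameter is bounded.

Replace $B_k$ by an equivalent product with $B_k(0)=B_k'(0)=0$.
All its critical points in $\D$ then lie in a fixed compact set.
Along a subsequence, the zeros converge in $\overline\D$, and a factor whose zero tends to the circle converges to a unimodular constant.
Thus $B_k$ converges locally uniformly to a Blaschke product $B$ whose degree is the number of limiting zeros in $\D$; in particular $B$ is not constant.
By Hurwitz's theorem, $B$ has $n-1$ critical points in $\D$, so its degree is $n$.
Hence the convergence is uniform near $\overline\D$, and $V(B)=V_n$ by (\ref{speed}).
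By the proof of Theorem \ref{thm:main}, $0$ is the only critical point of $B$ in $\D$, so that $B=e^{i\tau}z^n$.
Consequently, $B_k$ is equivalent to $B_{\beta^{(k)}}$ with $\beta^{(k)}\to0$.

It remains to remove $\beta_1$.
For small $a$ and $\beta$, the product $B_\beta((z+a)/(1+\bar az))$ becomes $B_{\widetilde\beta}$ after composition on the left with an automorphism.
Here $z\Phi_{\widetilde\beta}$ is the monic numerator of $B_\beta((z+a)/(1+\bar az))-B_\beta(a)$, so $\widetilde\beta$ is smooth in $(a,\beta)$.
For $\beta=0$, this numerator is proportional to $(z+a)^n-a^n(1+\bar az)^n$, whence $\widetilde\beta_1=na+O(|a|^2)$.
The implicit function theorem gives $a=a(\beta)\to0$ with $\widetilde\beta_1=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}
\label{app:local}

\begin{proof}
\emph{Step 1. The second variation of $V$.}

The phase of $B_\beta$ is $\varphi=n\theta/2+\arg(1+\sum_k\beta_ke^{-ik\theta})$.
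Write $\varphi'=\frac n2(1+v)$, and let $\langle\cdot\rangle$ denote the average over $[0,2\pi]$.
Then $\langle v\rangle=0$, and
\[
 v=-\frac2n\,\mathrm{Re}\sum_{k=1}^{n-1}k\beta_ke^{-ik\theta}+O(\Vert\beta\Vert^2)\quad\mbox{in }C^2.
\]
By (\ref{speed}),
\[
 12q=n^2-1+2(n^2v+v'')+n^2v^2-2vv''-3v'^2+O(\Vert\beta\Vert^3).
\]
Expanding the square root and integrating by parts, we obtain
\begin{align}
 \frac{V(B_\beta)}{V_n}
 &=1+\frac{\langle n^2v^2-v'^2\rangle}{2(n^2-1)}-\frac{\langle(n^2v+v'')^2\rangle}{2(n^2-1)^2}+O(\Vert\beta\Vert^3)\nonumber\\
 &=1+\sum_{k=1}^{n-1}\frac{k^2(k^2-1)(n^2-k^2)}{n^2(n^2-1)^2}|\beta_k|^2+O(\Vert\beta\Vert^3).\nonumber
\end{align}
Hence there is $\lambda>0$ such that, for small $\beta$ with $\beta_1=0$,
\begin{equation}
\label{growth}
 V(B_\beta)-V_n\ge\lambda\Vert\beta\Vert^2.
\end{equation}

\emph{Step 2. Decomposition of $P_c$.}

Let $\psi_\beta$ be the normalized basis vector for the measure $|\Phi_\beta|^{-2}\dd\theta$; it is smooth in $(\beta,\theta)$.
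Let $Y_\beta=\max_\theta|\eta^\top\psi_\beta(\theta)|$, with $\eta$ uniform on $\S^{n-1}$.
The trajectories $\pm\psi_\beta$ form a closed embedded one-dimensional manifold that depends continuously on $\beta$ in the $C^2$ topology.
Its critical radius is therefore bounded below for small $\beta$.
By the tube formula of \cite{Hotelling39}, there is $y_0<1$, independent of $\beta$, such that
\[
 \Pr(Y_\beta>y)=\frac{V(B_\beta)}{2\pi}(1-y^2)^{(n-2)/2}\qquad(y_0\le y\le1).
\]

We have $P_c(B_\beta)=\E g_c(Y_\beta)$, where $g_c(y)=\Pr(\Vert\xi\Vert y>c)$.
Its derivative is $g_c'(y)=C_nc^ny^{-n-1}e^{-c^2/(2y^2)}$.
Choose $y_1\in(y_0,1)$ and a smooth function $\omega:[0,1]\to[0,1]$ equal to $1$ on $[0,y_0]$ and to $0$ on $[y_1,1]$.
Let $h_c(y)=\int_0^y\omega g_c'$.
Then $h_c'\ge0$, and
\[
 \epsilon_c:=\sup_{[0,1]}\,(h_c'+|h_c''|)=o(e^{-c^2/2}).
\]
The tube formula gives
\begin{equation}
\label{decomposition}
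 P_c(B_\beta)=\kappa_cV(B_\beta)+\E h_c(Y_\beta),\qquad
 \kappa_c=\frac1{2\pi}\int_0^1(1-\omega)g_c'(y)(1-y^2)^{(n-2)/2}\,\dd y.
\end{equation}
Without the factor $1-\omega$, the integral would be $\Pr(\xi_1^2+\xi_2^2>c^2)=e^{-c^2/2}$.
Thus $\kappa_c\sim e^{-c^2/2}/2\pi$, and the case $\beta=0$ proves the last assertion of the lemma.

\emph{Step 3. The remainder.}

Let $\beta^\tau=(e^{-ik\tau}\beta_k)_k$.
Replacing $\beta$ by $\beta^\tau$ shifts both arguments of $r_{B_\beta}$ by $\tau$, so $Y_{\beta^\tau}$ has the same distribution as $Y_\beta$.
Now let $\langle\cdot\rangle$ be the average over $\tau$.
Since $\langle\beta^\tau\rangle=0$, we have $\langle\psi_{\beta^\tau}(\theta)\rangle=\psi_0(\theta)+O(\Vert\beta\Vert^2)$ uniformly in $\theta$.
Hence, for every $\eta$,
\[
 \langle Y_{\beta^\tau}\rangle\ge Y_0-C\Vert\beta\Vert^2,\qquad|Y_{\beta^\tau}-Y_0|\le C\Vert\beta\Vert.
\]
Taylor's formula and $h_c'\ge0$ give $\langle h_c(Y_{\beta^\tau})\rangle\ge h_c(Y_0)-C'\epsilon_c\Vert\beta\Vert^2$.
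Taking expectations, and using (\ref{growth}) and (\ref{decomposition}), we conclude that
\[
 P_c(B_\beta)-P_c(I_n)\ge(\lambda\kappa_c-C'\epsilon_c)\Vert\beta\Vert^2.
\]
The coefficient is positive for large $c$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:concave}}
\label{app:concave}

\begin{proof}
Let $H=M_1-M_0$, $M_s=M_0+sH$ and $w_s=(1-s)w_0+sw_1$ for $0\le s\le1$.
Let $(\theta_j)$ be a dense sequence.
Let $\chi$ be a smooth convex function with bounded derivatives that vanishes exactly on $(-\infty,0]$.
For $x\in\R^n$, define
\begin{align*}
 W(s,x)&=k\sum_{j=1}^k\bigl\{\chi\bigl(x^\top f(\theta_j)-w_s(\theta_j)\bigr)+\chi\bigl(-x^\top f(\theta_j)-w_s(\theta_j)\bigr)\bigr\},\\
 U(s,x)&=\tfrac12x^\top M_sx-\tfrac12\log\det(M_s/2\pi)+W(s,x),
\end{align*}
and $\phi_k(s)=-\log\int e^{-U(s,x)}\dd x$.
The function $W$ is jointly convex, and even in $x$.
As $k\to\infty$, $\phi_k(s)\to-\log\Pi(M_s,w_s)$.

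Fix $s$.
After a linear change of $x$, assume that $M_s=I_n$.
Let $\E$ refer to the probability density proportional to $e^{-U(s,\cdot)}$, and let a dot denote $\partial/\partial s$.
Then $\ddot\phi_k=\E\ddot U-\E g^2$, where $g=\dot U-\E\dot U$ is even.
Let $\mathcal{L}=\Delta-\nabla U\cdot\nabla$, with Euclidean derivatives in $x$.
For even $v\in C_c^\infty(\R^n)$, integration by parts gives
\[
 \E[g\mathcal{L}v]=-\E[\nabla\dot U\cdot\nabla v],\qquad
 \E(\mathcal{L}v)^2=\E\bigl[\Vert\nabla^2v\Vert_{\mathrm{HS}}^2+\nabla v^\top(\nabla^2U)\nabla v\bigr].
\]
Therefore
\[
 \ddot\phi_k+\E(g-\mathcal{L}v)^2
 =\E\bigl[\ddot U+2\nabla\dot U\cdot\nabla v+\nabla v^\top(\nabla^2U)\nabla v+\Vert\nabla^2v\Vert_{\mathrm{HS}}^2\bigr].
\]
The contribution of $W$ to the right-hand side is non-negative by joint convexity.
Since $\nabla^2U\succeq I_n$, the inequality of \cite{Brascamp-Lieb76} gives $\Var\,h\le\E\Vert\nabla h\Vert^2$ for smooth $h$.
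Each $\partial_iv$ is odd and has mean zero, so $\E\Vert\nabla^2v\Vert_{\mathrm{HS}}^2\ge\E\Vert\nabla v\Vert^2$.
The right-hand side is thus at least
\[
 \tfrac12\tr H^2+\E\bigl[2Hx\cdot\nabla v+2\Vert\nabla v\Vert^2\bigr]\ge\tfrac12\tr H^2-\tfrac12\E\Vert Hx\Vert^2.
\]
The functions $\mathcal{L}v$, $v\in C_c^\infty$, are dense among the square-integrable functions of mean zero \citep{CFM04}, and $v$ can be taken even because $g$ is even.
Returning to the original coordinates, we obtain
\begin{equation}
\label{second}
 \ddot\phi_k(s)\ge\tfrac12\tr\bigl\{HM_s^{-1}H\bigl(M_s^{-1}-C_k(s)\bigr)\bigr\}\ge0.
\end{equation}
Here $C_k(s)=\E xx^\top$, and $C_k(s)\preceq M_s^{-1}$ by the Brascamp--Lieb inequality.
This proves the concavity.

As $k\to\infty$, $C_k(s)$ tends to the covariance $C(s)$ of $N_n(0,M_s^{-1})$ conditioned on a bounded symmetric convex set.
Each one-dimensional marginal density of this distribution is the corresponding normal density multiplied by an even log-concave function with compact support.
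This factor is non-constant and non-increasing in the absolute value of its argument, so it strictly decreases the variance.
Hence $C(s)\prec M_s^{-1}$, and the limit of the lower bound in (\ref{second}) is positive when $H\ne0$.
Strictness follows from Fatou's lemma and the identity
\[
 \phi_k(0)+\phi_k(1)-2\phi_k(\tfrac12)=\int_0^1\min(s,1-s)\,\ddot\phi_k(s)\,\dd s.\qedhere
\]
\end{proof}

\end{document}
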